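\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Linear relations between points of very general complete intersections}
\author{Claude}
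\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Chen, Lewis and Sheng on equivalent points of very general complete intersections, including the boundary case that had been left open. We also show that on a very general hypersurface of dimension $n\ge 2$ and degree $d\ge 2n+1$, the shortest linear relation between points in the Chow group involves exactly $2(d-2n)$ points. In both cases the main step is to show that a short relation has to be cut out by a line of the ambient space.
\end{abstract}

\section{Introduction}

In \cite{CLS}, Chen, Lewis and Sheng study when two points of a very general complete intersection can have the same class in the Chow group. Let $X\subseteq \PP^{n+k}$ be a complex complete intersection of dimension $n\geq 1$ and multidegree $(d_1,\dots,d_k)$, and put
$$\delta=\sum_{i=1}^k (d_i-1).$$
Fix a smooth projective curve $\Gamma$ with two distinct points $0,\infty$. These data define Roitman's $\Gamma$-equivalence of zero-cycles \cite{R}, which is rational equivalence when $\Gamma=\PP^1$. For $p\in X$, let $R_{X,p}$ be the set of points $q\ne p$ such that a nonzero multiple of $p-q$ is $\Gamma$-equivalent to zero. It is a countable union of constructible sets. They make the following conjecture.

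\begin{conjecture}\label{conj}
If $X$ is very general, then $\dim R_{X,p}\le 2n-\delta$ for every $p\in X$. In particular, if $\delta\ge 2n+1$, no two points of $X$ are equivalent.
\end{conjecture}

The Calabi--Yau case $\delta=n+1$ is due to Roitman. Beyond it, the following is known; see \cite[Section 4]{RY} for an account.

\begin{theorem}
Conjecture \ref{conj} holds in these cases:
\begin{enumerate}
\item $\delta\ge 2n+2$ (Voisin \cite{V1,V2} for hypersurfaces, and \cite{CLS} in general);
\item $\delta=2n+1$ and $X$ is a hypersurface (\cite{CLS}, confirming a conjecture of Voisin);
\item $\delta\le 2n$ and $\Gamma=\PP^1$ (Riedl and Yang \cite{RY}).
\end{enumerate}
\end{theorem}

In the boundary case $\delta=2n+1$ with $k\ge2$, Riedl and Yang show that at most countably many points are rationally equivalent to another point. They single this case out as the hardest one, and to our knowledge it has remained open. We prove:

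\begin{theorem}\label{cls}
Conjecture \ref{conj} holds for every dimension, every multidegree and every $\Gamma$.
\end{theorem}

The range $\delta\le 2n$ with $\Gamma$ arbitrary follows quickly from Voisin's method. The substance of the theorem is the boundary case, where our argument also gives a short proof of the result of \cite{CLS} for hypersurfaces.

For hypersurfaces we can go well beyond pairs of points. Fakhruddin \cite{F} showed that any $m$ points of a very general hypersurface of dimension at least two are linearly independent in $\CH_0$ once the degree exceeds a linear function of $m$. In $\PP^{n+1}$ his argument, which extends Voisin's, applies to $m\le d-2n-1$ points. We find the optimal bound, and describe all short relations modulo the class $h^n$, where $h$ is the hyperplane class.

\begin{theorem}\label{lines}
Let $n\ge2$ and $d\ge 2n+2$, and let $X\subseteq\PP^{n+1}$ be a very general hypersurface of degree $d$. Let $z$ be a zero-cycle on $X$ with rational coefficients, supported on at most $2(d-2n)-1$ points. If the class of $z$ in $\CH_0(X)_\QQ$ is a multiple of $h^n$, then there are a line $\ell$ and a number $c\in\QQ$ such that $z=c\,(\ell\cdot X)$ as cycles.
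\end{theorem}

\begin{corollary}\label{shortest}
Let $n\ge 2$ and $d\ge 2n+1$, and let $X\subseteq \PP^{n+1}$ be a very general hypersurface of degree $d$. The least number of distinct points of $X$ that are linearly dependent in $\CH_0(X)_\QQ$ is exactly $2(d-2n)$.
\end{corollary}

No assumption is made on the size or the signs of the coefficients. Even for $d=2n+2$, the degree treated in \cite{CLS}, the corollary is new: it gives the independence of any three points.

Let us say which ideas come from earlier work. Differential forms have been used to detect rational equivalence since Mumford \cite{M}. The twisted vector fields on the universal family are those of Clemens \cite{C}, Ein \cite{E} and Voisin \cite{V2}. The idea that a first-order degeneracy picks out a line through a point is due to Voisin \cite{V2} and to Clemens and Ran \cite{CR}. The fact that small Cayley--Bacharach sets are collinear is used by Bastianelli, Cortini and De Poi \cite{BCD}. The work closest to Theorem \ref{lines} is that of Huang, Kadets and Martin \cite{HKM}, who use Cayley--Bacharach conditions to study effective cycles rationally equivalent to multiples of $h^n$ on hypersurfaces of large degree.

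What we add is an analysis of the line itself. Our forms restrict to meromorphic differentials on it, and comparing their residues determines the coefficients of a relation.

\begin{remark}
All varieties are over $\CC$, and all zero-cycles have rational coefficients. \emph{Very general} means outside a countable union of proper closed subsets, which may depend on $(\Gamma,0,\infty)$. The proofs below do not use the results quoted above.
\end{remark}

\subsection{Organisation}
The paper proceeds as follows.
\begin{enumerate}
\item Section \ref{defs} defines families of relations and states three theorems about them.
\item Section \ref{deduce} deduces Theorems \ref{cls} and \ref{lines} from those theorems.
\item Section \ref{apps} proves Corollary \ref{shortest} and gives examples.
\item Section \ref{forms} constructs differential forms on the universal family and derives a Cayley--Bacharach identity from them.
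\item Section \ref{pairproof} treats pairs of points on complete intersections.
\item Section \ref{lineproof} treats longer relations on hypersurfaces.
\item Section \ref{usage} comments on the hypotheses.
\end{enumerate}

\section{The main definitions}\label{defs}

Put $N=n+k$ and $\PP=\PP^N$, with coordinates $x_0,\dots,x_N$ and partial derivatives $\partial_0,\dots,\partial_N$. Let $S_j$ be the space of forms of degree $j$, and let $\bS=\bigoplus_i S_{d_i}$. An element $F=(F_1,\dots,F_k)$ of $\bS$ defines a subscheme $X_F\subseteq\PP$. We set
$$r=\delta-2n-1,$$
so that a smooth complete intersection $X_F$ has canonical bundle $\OO(n+r)$. For a hypersurface of degree $d$ we have $r=d-2n-2$.

The universal family $\cX=\{(F,p):F(p)=0\}$ is a vector bundle over $\PP$, and so is smooth. The connected group $\mathbf G=\mathrm{GL}_{N+1}\times(\CC^*)^k$ acts on it by changing coordinates and rescaling the equations.

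\begin{definition}
A zero-cycle on $X_F$ is a \emph{relation of the first kind} if it is $\Gamma$-equivalent to zero. This means that it is a rational linear combination of cycles $f_*\varphi^*(0-\infty)$, where $C$ is a smooth projective curve, $f:C\to X_F$ is a morphism and $\varphi:C\to\Gamma$ is finite.

When $k=1$, a zero-cycle is a \emph{relation of the second kind} if it is rationally equivalent to a multiple of $h^n$.
\end{definition}

\begin{definition}
Fix one of the two kinds, and nonzero rational numbers $a_1,\dots,a_m$. A \emph{family of relations} with these coefficients is a smooth, irreducible, locally closed, $\mathbf G$-invariant subvariety $Z\subseteq\bS\times\PP^m$ that dominates $\bS$ and has the following property. For each $(F,p_1,\dots,p_m)\in Z$, the scheme $X_F$ is smooth of dimension $n$, the $p_i$ are distinct points of $X_F$, and $\sum a_ip_i$ is a relation.

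We write $s_i:Z\to\cX$ for the map that records $(F,p_i)$.
\end{definition}

\subsection{Three theorems on families}

\begin{theorem}\label{fibres}
Let $\delta\ge n+1$, and let $Z$ be a family of relations of the first kind with coefficients $(1,-1)$. Then the general fibre of $s_1$ has dimension at most $\max(0,2n-\delta)$.
\end{theorem}

\begin{theorem}\label{pairs}
If $r\ge0$, there is no family of relations of the first kind with coefficients $(1,-1)$.
\end{theorem}

\begin{theorem}\label{short}
Let $k=1$, $n\ge2$ and $r\ge0$. In a family of relations of the second kind with $m\le 2r+3$, the general member is a multiple of a line section.
\end{theorem}

\section{Proof of Theorems \ref{cls} and \ref{lines}}\label{deduce}

In this section we assume the three theorems just stated.

Fix the kind and the coefficients. The curves and maps that exhibit a relation vary in countably many algebraic families. Hence the set $\mathcal R$ of tuples $(F,p_1,\dots,p_m)$ giving relations is a countable union of irreducible locally closed sets $\mathcal R_\alpha$. It is also $\mathbf G$-invariant.

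Suppose that $\mathcal R_\alpha$ dominates $\bS$. Then $\mathbf G\cdot\mathcal R_\alpha$ is irreducible, constructible and invariant, and the smooth locus of its interior in its closure is a family of relations. On the other hand, a very general $F$ avoids the images of all pieces that do not dominate $\bS$, for all choices of coefficients at once.

\begin{proof}[Proof of Theorem \ref{cls}]
Take coefficients $(1,-1)$. There is nothing to prove if $\delta\le n$. If $\delta\ge2n+1$, then by Theorem \ref{pairs} no $\mathcal R_\alpha$ dominates $\bS$, which is the assertion.

Let $n+1\le\delta\le2n$. Subdivide the $\mathcal R_\alpha$ so that the nonempty fibres of the map $\mathcal R_\alpha\to\cX$ recording $(F,p_1)$ all have the same dimension $t_\alpha$. Every nonempty fibre of $\mathbf G\cdot\mathcal R_\alpha\to\cX$ then has dimension at least $t_\alpha$. By Theorem \ref{fibres}, we have $t_\alpha\le2n-\delta$ whenever $\mathcal R_\alpha$ dominates $\bS$. For very general $F$, the set $R_{X_F,p}$ is a union of fibres of such pieces.
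\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Note that $2(d-2n)-1=2r+3$. Before decomposing $\mathcal R$, remove the tuples for which $\sum a_ip_i$ is a multiple of a line section. These form a constructible invariant set. By Theorem \ref{short}, no piece of the remainder dominates $\bS$.
\end{proof}

\section{Some applications and examples}\label{apps}

\subsection{The shortest relation}

\begin{proof}[Proof of Corollary \ref{shortest}]
A cycle that is rationally equivalent to zero has degree zero, and a multiple of a line section has degree zero only if it vanishes. So the lower bound follows from Theorem \ref{lines} when $d\ge2n+2$. It is trivial when $d=2n+1$.

For the upper bound, we show that a general $X$ has two skew lines, each meeting $X$ to order at least $2n+1$ at some point. Neither line lies in $X$, because containing a given line imposes $d+1>2n$ conditions. The difference of the two line sections is then a nonzero cycle, rationally equivalent to zero, supported on at most $2(d-2n)$ points.

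Let $e_0,\dots,e_{n+1}$ be the coordinate points, and let $\ell=\langle e_0,e_1\rangle$ and $\ell'=\langle e_2,e_3\rangle$. Let $U\subseteq S_d$ be the space of forms whose restrictions to $\ell$ and $\ell'$ are divisible by $x_1^{2n+1}$ and $x_3^{2n+1}$ respectively. It is enough to find $F\in U$ such that the forms $x_a\partial_bF$ span $S_d/U$, since the action map $\mathrm{GL}_{n+2}\times U\to S_d$ is then dominant. Put
$$A=x_0^{d-2n-1}x_1^{2n+1}+\sum_{j=0}^{n-1}x_{j+2}\,x_0^{d-1-2j}x_1^{2j}.$$
Let $A'$ be obtained from $A$ by exchanging $(x_0,x_1)$ with $(x_2,x_3)$, and let $F=A+A'$. The form $A'$ vanishes to second order along $\ell$. So on $\ell$, with $x_0=1$, the forms $x_0\partial_{j+2}F$, $x_1\partial_{j+2}F$ and $x_0\partial_1F$ restrict to nonzero multiples of $x_1^{2j}$, $x_1^{2j+1}$ and $x_1^{2n}$. All of them vanish on $\ell'$. The same holds with the two lines exchanged, and so these forms span $S_d/U$.
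\end{proof}

\subsection{Surfaces}
For $n=2$, the boundary case of Theorem \ref{cls} consists of the multidegrees
$$(6),\ (2,5),\ (3,4),\ (2,2,4),\ (2,3,3),\ (2,2,2,3),\ (2,2,2,2,2).$$
A very general surface of any of these types injects into its Chow group of zero-cycles. The first type is covered by \cite{CLS}. For it, Corollary \ref{shortest} adds that any three points are independent, while some set of four points is not.

\section{Differential forms on the universal family}\label{forms}

\subsection{Review of twisted vector fields}

For a point $p$ and a line $\ell$, let $\bS_p$ and $I_\ell$ be the subspaces of $\bS$ consisting of tuples that vanish at $p$ and on $\ell$ respectively. If $\ell\ne\ell'$ are lines through $p$, then
\begin{equation}\label{twolines}
I_\ell+I_{\ell'}=\bS_p .
\end{equation}
We evaluate forms at a point by choosing a representing vector, which we then keep fixed.

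For $L,L'\in S_1$ and $Q\in\bigoplus_iS_{d_i-1}$, put
$$[L,L';Q]=L\otimes L'Q-L'\otimes LQ\ \in\ S_1\otimes\bS .$$
Its value at $p$ is $\bigl(L(p)L'-L'(p)L\bigr)Q\in\bS_p$. Let $\cV$ be the span of these elements. Let $\cV_q$ be the span of those with $L(q)=L'(q)=0$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item The map $v\mapsto v(p)$ sends $\cV$ onto $\bS_p$.
\item Every $v\in\cV_q$ vanishes at $q$. If $p\neq q$ and $\ell$ is the line $pq$, then $v\mapsto v(p)$ sends $\cV_q$ onto $I_\ell$.
\item For $G\in I_\ell$ and $L\in S_1$, there is an element $v_{L,G}\in\cV$ whose value at each $w\in\ell$ is $L(w)G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideals of a point and of a line are generated by linear forms, which gives (1) and (2). For (3), write $G=\sum L_jQ_j$ with each $L_j$ linear and vanishing on $\ell$, and take $\sum[L,L_j;Q_j]$.
\end{proof}

We regard $v\in\cV$ as a vector field on $\bS\times\PP$, twisted by $\OO(1)$, whose value at $(F,p)$ is $(v(p),0)$. It annihilates each of the universal equations $F_i$. In particular it is tangent to $\cX$.

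By adjunction, $K_\cX(-n-r)$ has a nowhere vanishing section $\vol$. For $v=(v_1,\dots,v_j)\in\cV^j$ and $g\in S_{n+r-j}$, contraction gives a regular form
$$\omega(g;v)=g\,\iota_{v_1}\cdots\iota_{v_j}\vol$$
on $\cX$, of degree $\dim\bS+n-j$.

Let $\cY\subseteq\bS\times\PP$ be defined by $F_2=\dots=F_k=0$, so that $\cY=\bS\times\PP$ when $k=1$. It is smooth, and $\cX$ is the smooth divisor $F_1=0$ in it. The section $\vol$ is the residue of a twisted top form on $\cY$ with a simple pole along $\cX$ and no zeros. We apply the same contractions to this form, multiply by $g$ and adjust the sign. Since $v_i(F_1)=0$, the result is a form $\Omega(g;v)$ on $\cY$ with a logarithmic pole along $\cX$ and residue $\omega(g;v)$.

\subsection{Residues}

Let $\mathcal C\to T$ be a smooth family of projective curves over a smooth base. Let $\alpha$ be a $(q+1)$-form on $\mathcal C$ with logarithmic poles along disjoint sections. Projecting $\alpha$ to $\Omega^1_{\mathcal C/T}\otimes\Omega_T^q$ gives a vector-valued meromorphic differential on each fibre. The residue theorem then shows:
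\begin{equation}\label{resthm}
\text{the residues of $\alpha$ along the sections sum to zero in $H^0(T,\Omega^q_T)$.}
\end{equation}

\begin{proposition}\label{lineres}
Let $T$ be a smooth variety with a map $t\mapsto F(t)$ to $\bS$. Let $\ell_t$ be a family of lines on which $F_2(t),\dots,F_k(t)$ vanish. Suppose that $F_1(t)$ cuts out on $\ell_t$ the divisor $\sum\mu_j\sigma_j(t)$, where the $\sigma_j:T\to\cX$ are disjoint sections. Then the pullback of $\Omega(g;v)$ to the family of lines has logarithmic poles along the $\sigma_j$, with residues $\mu_j\sigma_j^*\omega(g;v)$. In particular,
$$\sum_j\mu_j\,\sigma_j^*\omega(g;v)=0 .$$
\end{proposition}

\begin{proof}
Locally $\Omega(g;v)=d\log F_1\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are regular and $\alpha|_\cX=\omega(g;v)$. The pullback of $F_1$ vanishes to order $\mu_j$ along $\sigma_j$. This gives the residues, and \eqref{resthm} gives the last assertion.
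\end{proof}

\begin{proposition}\label{mumford}
If $Z$ is a family of relations of either kind, then $\sum_ia_i\,s_i^*\omega(g;v)=0$ on $Z$.
\end{proposition}

\begin{proof}
Write $\omega=\omega(g;v)$. We may check the identity after a dominant base change $T\to Z$ with $T$ smooth.

For the first kind, choose $T$ so that the curves exhibiting the relations form smooth families $\mathcal C\to T$, with maps $f:\mathcal C\to\cX$ and $\varphi:\mathcal C\to\Gamma$. We may also assume that each $\varphi^*(0-\infty)$ is a combination of disjoint sections. Let $\eta$ be a differential on $\Gamma$ whose only poles are simple poles at $0$ and $\infty$, with residues $1$ and $-1$. If a section $\sigma$ occurs in $\varphi^*(0-\infty)$ with coefficient $e$, then $\varphi^*\eta\wedge f^*\omega$ has residue $e\,\sigma^*f^*\omega$ along it. Apply \eqref{resthm} to each family $\mathcal C$ and take the linear combination that gives the relation.

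For the second kind, fix a general line $\ell_0$. Then $\sum a_ip_i-c\,(\ell_0\cdot X_F)$ is rationally equivalent to zero for a constant $c$. Choose $T$ so that $\ell_0\cdot X_F$ splits into sections, and apply the preceding argument with $\Gamma=\PP^1$. The sections coming from $\ell_0$ contribute zero by Proposition \ref{lineres}.
\end{proof}

\subsection{The Cayley--Bacharach identity}\label{CBsec}

From now on $\delta\ge n+1$. Let $Z$ be a family of relations, let $\zeta=(F,p_1,\dots,p_m)$ be a general point of $Z$, and put $X=X_F$.

The variety $X$ is not uniruled, so connected linear algebraic groups act trivially on it. Hence an element $\xi$ of the Lie algebra of $\mathbf G$ with $\xi\cdot F=0$ also satisfies $\xi\cdot\zeta=0$. We can therefore choose a linear splitting
$$\lambda:\bS\to T_\zeta Z$$
of the surjection $T_\zeta Z\to\bS$ such that $\lambda(\xi\cdot F)=\xi\cdot\zeta$ for all $\xi$.

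For $p$ one of the points $p_i$, let $\kappa_p(G)\in T_p\PP$ be the corresponding component of $\lambda(G)$. It is the velocity of $p$ when $F$ moves in the direction $G$. By the choice of $\lambda$,
\begin{equation}\label{equiv}
\kappa_p(L\,\partial_bF)=-(L\,\partial_b)(p),\qquad \kappa_p(0,\dots,F_j,\dots,0)=0
\end{equation}
for all $L\in S_1$, $b$ and $j$. Here $(L\,\partial_b)(p)$ is the value at $p$ of a vector field on $\PP$.

The map $\kappa_p$ sends $\bS_p$ into $T_pX$, and by \eqref{equiv} it sends $\bS_p$ onto $T_pX$. So
$$\pi_p:\cV\to T_pX,\qquad \pi_p(v)=\kappa_p(v(p))$$
is surjective.

The tangent space to $\cX$ at $(F,p)$ is the direct sum of $T_pX$ and the graph of $\kappa_p$. Modulo the graph, the vector $(v(p),0)$ equals $-\pi_p(v)$. Fix a volume form on $\bS$. For $v\in\cV^n$ and $g\in S_r$, it follows that the restriction of $s_i^*\omega(g;v)$ to $\lambda(\bS)$ is $g(p_i)D_{p_i}(v)$ times this volume form, where
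$$D_p(v)=(\text{nonzero constant})\cdot\det\bigl(\pi_p(v_1),\dots,\pi_p(v_n)\bigr).$$
When $r\ge0$, Proposition \ref{mumford} thus gives
\begin{equation}\label{CB}
\sum_{i=1}^m a_i\,g(p_i)\,D_{p_i}(v)=0\qquad\text{for all }g\in S_r,\ v\in\cV^n .
\end{equation}
Varying only $g$, we see that a form of degree $r$ vanishing at all but one of the $p_i$ vanishes at the last one. This is the usual Cayley--Bacharach condition. We will gain more by varying $v$ as well.

\begin{definition}
A line $\ell$ through $p$ is \emph{special for $p$} if $\kappa_p(I_\ell)=0$.
\end{definition}

By \eqref{twolines}, a point has at most one special line. By Lemma \ref{fields}(2), the line $pq$ is special for $p$ exactly when $\pi_p(\cV_q)=0$.

Finally, note that if $r\ge0$ then $X$ contains no line. Indeed, $F$ is general, and containing a given line imposes $\sum(d_i+1)=2N+1+r$ conditions, while lines have $2N-2$ parameters.

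\section{Proof of Theorems \ref{fibres} and \ref{pairs}}\label{pairproof}

Here $m=2$, and we write $\zeta=(F,p,q)$.

\begin{proof}[Proof of Theorem \ref{fibres}]
Let $t$ be the dimension of the general fibre of $s_1$. Suppose that $t\ge1$ and $t>2n-\delta$, so that $r+t\ge0$. The kernel $E$ of $ds_1$ at $\zeta$ has dimension $t$, and $ds_2$ identifies it with a subspace of $T_qX$.

Choose $v\in\cV^{n-t}$ such that the vectors $\pi_q(v_j)$ form a basis of $T_qX/E$. Choose $g\in S_{r+t}$ with $g(q)\ne0$. The form $\omega=\omega(g;v)$ has degree $\dim\bS+t$. By the computation in Section \ref{CBsec}, $s_2^*\omega$ is nonzero on $\lambda(\bS)\oplus E$. But $s_1^*\omega$ vanishes on this space, because $ds_1$ kills $E\neq0$. This contradicts Proposition \ref{mumford}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Suppose that such a family exists. If $r\ge1$, we contradict \eqref{CB} by choosing $g$ to vanish at $q$ but not at $p$. So let $r=0$. Then \eqref{CB} says that
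\begin{equation}\label{twin}
D_p=D_q .
\end{equation}
The kernel of the alternating form $D_p$ is $\ker\pi_p$, so $\ker\pi_p=\ker\pi_q$. Since $\pi_q(\cV_q)=0$, we get $\pi_p(\cV_q)=0$, and likewise $\pi_q(\cV_p)=0$. Hence the line $\ell=pq$ is special for both points, and $(\kappa_p,\kappa_q)$ factors through a map
$$\bS/I_\ell=\bigoplus_iH^0(\ell,\OO(d_i))\longrightarrow T_p\PP\oplus T_q\PP .$$
This map is surjective by \eqref{equiv}. Its source has dimension $2N+1$ and its target has dimension $2N$. So its kernel is one-dimensional.

Choose coordinates with $p=e_0$ and $q=e_1$. By \eqref{equiv}, the kernel contains each tuple $(0,\dots,F_j|_\ell,\dots,0)$. These are not all zero, as $\ell\not\subseteq X$. So exactly one of the $F_j|_\ell$ is nonzero, say $F_1|_\ell$.

The vector field $x_0\partial_0$ vanishes at $p$ and at $q$, so the kernel also contains $x_0\partial_0F|_\ell$. Thus $F_1|_\ell$ is an eigenvector of $x_0\partial_0$, that is, a monomial. Its divisor is $\mu p+\mu'q$ with $\mu+\mu'=d_1$.

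This description holds at every general point of $Z$. So on a dense open subset it holds with the same index and the same multiplicities. Proposition \ref{lineres}, applied over that subset, gives
$$\mu D_p+\mu'D_q=0 .$$
Together with \eqref{twin} this yields $d_1D_p=0$, which is impossible because $\pi_p$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{short}}\label{lineproof}

In this section $k=1$, $n\ge2$, $r\ge0$ and $m\le2r+3$. We keep the notation of Section \ref{CBsec}, and we call $p_1,\dots,p_m$ the \emph{marked points}.

\subsection{Finding the line}\label{finding}

\begin{lemma}\label{rich}
Each marked point $p$ lies on a line that either contains at least $r+3$ marked points, or is special for $p$ and contains at least $r+2$ marked points.
\end{lemma}

\begin{proof}
Suppose not. Divide the other marked points into classes according to the line joining them to $p$. There are at most $2r+2$ of these points. Each class has at most $r+1$ of them, and the class on the special line of $p$, if there is one, has at most $r$.

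Set aside one point from each of the two largest non-special classes, or from every non-special class if there are fewer than two. At most two classes had $r+1$ points, so each class now has at most $r$. Moreover at most $2r$ points remain. This is clear if two points were set aside, and otherwise there are at most two classes.

List the remaining points class by class, and deal them cyclically into $r$ groups. Each group has at most two points, and these are not collinear with $p$. So each group lies in a hyperplane missing $p$. The product of these hyperplanes is a form $g\in S_r$ that vanishes at the remaining points but not at $p$.

Suppose that two points $q,q'$ were set aside. The subspaces $\pi_p(\cV_q)$ and $\pi_p(\cV_{q'})$ are nonzero, and by \eqref{twolines} their sum is $T_pX$. As $n\ge2$, we can choose $v_1\in\cV_q$ and $v_2\in\cV_{q'}$ with independent images under $\pi_p$. Extend them to $v\in\cV^n$ with $D_p(v)\ne0$. Then $D_q(v)=D_{q'}(v)=0$. If fewer points were set aside, the choice of $v$ is similar and easier. In each case the term of $p$ is the only nonzero term in \eqref{CB}, a contradiction.
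\end{proof}

\begin{lemma}\label{share}
If $\ell$ is special for a marked point $p$ and contains exactly $r+2$ marked points, then it is special for each of them.
\end{lemma}

\begin{proof}
Let $q\ne p$ be a marked point on $\ell$. At most $r+1$ marked points lie off $\ell$. Let $o$ be one of them, or any point off $\ell$ if there are none.

Through each of the $r$ marked points of $\ell$ other than $p$ and $q$, choose a hyperplane not containing $\ell$. We can do this so that the hyperplanes also cover the marked points off $\ell$ other than $o$. Their product $g$ is nonzero at $p$ and $q$, and vanishes at all the other marked points except possibly $o$.

Choose linear forms $L,L'$ that vanish at $o$ and are independent on $\ell$. Let $\mathcal W\subseteq\cV_o$ be the space of all $[L,L';Q]$. If at least one entry of $v\in\cV^n$ lies in $\mathcal W$, then \eqref{CB} involves only $p$ and $q$. So for such $v$,
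\begin{equation}\label{iff}
D_p(v)=0\iff D_q(v)=0 .
\end{equation}

The values of $\mathcal W$ at $p$, together with $I_\ell$, span $\bS_p$. As $\ell$ is special for $p$, we get $\pi_p(\mathcal W)=T_pX$. Choose $w\in\mathcal W^n$ with $D_p(w)\ne0$. By \eqref{iff}, the vectors $\pi_q(w_j)$ form a basis of $T_qX$.

Now replace one entry of $w$ by an element $u\in\cV_p$. This makes $D_p$ vanish. Since $n\ge2$, \eqref{iff} still applies, so $D_q$ vanishes too. This holds whichever entry is replaced, and therefore $\pi_q(u)=0$. Thus $\pi_q(\cV_p)=0$, as required.
\end{proof}

\begin{proposition}\label{collinear}
The marked points are collinear, and $m\ge r+2$.
\end{proposition}

\begin{proof}
Call a line \emph{rich} if it contains at least $r+3$ marked points, or if it contains exactly $r+2$ and is special for all of them. By the two lemmas, every marked point lies on a rich line.

Two distinct rich lines together contain at least $2r+3$ marked points. Equality forces each line to contain exactly $r+2$ of them, with one in common. That point would have two special lines, which is impossible. As $m\le2r+3$, there is only one rich line.
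\end{proof}

\subsection{Differentials on the line}

Let $\ell$ be the line through the marked points, and choose coordinates so that $\ell=\langle e_0,e_1\rangle$. Write
$$\ell\cdot X=\sum_{p\in\Delta}\mu_p\,p ,$$
where $\Delta$ is the finite set $\ell\cap X$. Write the relation as $\sum_{p\in\Delta}a_p\,p$, with $a_p=0$ at unmarked points.

Over an \'etale cover of a dense open subset of $Z$, the points of $\Delta$ become disjoint sections with constant multiplicities. This does not change $T_\zeta Z$. So $\kappa_p$, $\pi_p$ and $D_p$ are defined for every $p\in\Delta$. They satisfy \eqref{equiv}, because $\mathbf G$ moves $F$, $\ell$ and $\Delta$ together. In particular every $\pi_p$ is surjective.

Let $N_\ell\cong\OO(1)^{\oplus n}$ be the normal bundle of $\ell$. The velocity of $\ell$ along $\lambda(G)$ defines a map
$$\kappa:S_d\to H^0(\ell,N_\ell),$$
and $\kappa(G)(p)$ is the image of $\kappa_p(G)$ in $N_{\ell,p}$ for $p\in\Delta$. By the choice of $\lambda$, the form $L\,\partial_bF$ is sent to the normal component of $-L\,\partial_b$. Hence $\kappa$ is surjective, $\kappa(F)=0$, and $\kappa$ kills $x_a\partial_bF$ for $a,b\in\{0,1\}$.

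Define $\nu:\cV\to H^0(N_\ell(1))$ by extending the rule $L\otimes G\mapsto L\,\kappa(G)$. Let $\cN\subseteq N_\ell(1)$ be the subsheaf generated by its image. At a point $w\in\ell\setminus\Delta$ we have $S_d=\bS_w\oplus\CC F$. So by Lemma \ref{fields}(1), $\cN$ and $N_\ell(1)$ agree at $w$. Thus $\cN$ has rank $n$, and
\begin{equation}\label{split}
\cN\cong\bigoplus_{j=1}^n\OO(e_j)\qquad\text{with } e_j\le2 .
\end{equation}

For $g\in S_r$ and $v\in\cV^n$, pull $\Omega(g;v)$ back to the family of lines, and evaluate it on $\lambda(S_d)$. The result is a meromorphic differential $\theta(g;v)$ on $\ell$. At $w\in\ell$, the vector $(v_j(w),0)$ equals $-\nu(v_j)(w)$ modulo the directions tangent to the family of lines. Therefore, up to a nonzero constant independent of $g$ and $v$,
$$\theta(g;v)=\frac{g\,\det\bigl(\nu(v_1),\dots,\nu(v_n)\bigr)}{F|_\ell}\,(x_0\,dx_1-x_1\,dx_0).$$
By Proposition \ref{lineres}, this differential has at most simple poles on $\Delta$, and
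$$\Res_p\,\theta(g;v)=\mu_p\,g(p)\,D_p(v).$$
At each $p\in\Delta$ some $\theta(g;v)$ has a pole, and at each point outside $\Delta$ some $\theta(g;v)$ is nonzero. Hence these differentials generate $K_\ell(\Delta)$, and the formula above gives an isomorphism
\begin{equation}\label{detN}
(\det\cN)(r)\cong K_\ell(\Delta).
\end{equation}
Let $W\subseteq H^0(K_\ell(\Delta))$ be their span. It is base point free.

\begin{proposition}\label{complete}
If $W=H^0(K_\ell(\Delta))$, then the relation is a multiple of $\ell\cdot X$.
\end{proposition}

\begin{proof}
Identity \eqref{CB} says that $\sum_{p\in\Delta}(a_p/\mu_p)\Res_p\theta=0$ for all $\theta\in W$. The residues of a section of $K_\ell(\Delta)$ can be any numbers with sum zero. So $a_p/\mu_p$ is independent of $p$.
\end{proof}

\subsection{The case $r\ge1$}

The bundle $\cN$ has rank $n$ on a curve, so $n+1$ general sections from $\nu(\cV)$ generate it. Dualising the resulting surjection $\OO^{\oplus(n+1)}\to\cN$ gives an exact sequence
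$$0\to\cN^\vee\to\OO^{\oplus(n+1)}\to\det\cN\to0 ,$$
in which the last map is given by the maximal minors. By \eqref{split}, $H^1(\cN^\vee(r))=0$ for $r\ge1$. So the products of these minors with forms of degree $r$ span $H^0((\det\cN)(r))$. By \eqref{detN} we get $W=H^0(K_\ell(\Delta))$. Proposition \ref{complete} now proves Theorem \ref{short} for $r\ge1$.

\subsection{The case $r=0$}

Now $d=2n+2$, and $m$ is $2$ or $3$. If $|\Delta|\le3$, then $K_\ell(\Delta)$ has degree at most one. A base point free system of that degree is complete, so Proposition \ref{complete} applies. Assume therefore that $|\Delta|\ge4$.

\smallskip
\emph{Step 1: $\kappa(I_\ell)\ne0$.}
Otherwise $\kappa$ would factor through a surjection $H^0(\OO_\ell(d))\to H^0(N_\ell)$, with kernel of dimension $(2n+3)-2n=3$. This kernel contains the four forms $x_a\partial_bF|_\ell$ with $a,b\in\{0,1\}$. They are linearly independent, because $F|_\ell$ has at least three distinct roots. This is a contradiction.

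\smallskip
\emph{Step 2: reduction to $m=3$ and $|\Delta|\ge5$.}
For $G\in I_\ell$ and $v'\in\cV^{n-1}$, Lemma \ref{fields}(3) lets us write
$$D_{p_i}(v_{L,G},v')=L(p_i)\,E_i(G;v').$$
Here $E_i(G;v')$ is nonzero exactly when $\kappa_{p_i}(G)$ and the $n-1$ vectors $\pi_{p_i}(v'_j)$ form a basis of $T_{p_i}X$. By \eqref{CB},
\begin{equation}\label{linear}
\sum_ia_i\,L(p_i)\,E_i(G;v')=0\qquad\text{for all }L\in S_1 .
\end{equation}

Let $G\in I_\ell$ be any element with $\kappa(G)\ne0$. A nonzero section of $N_\ell$ has at most one zero, so $\kappa_{p_i}(G)\ne0$ for some $i$. Then $E_i(G;v')\ne0$ for suitable $v'$. If $m=2$, this contradicts \eqref{linear}. So $m=3$.

For this choice of $G$ and $v'$, we have $\theta(1;v_{L,G},v')=L\,\theta_0$, where $\theta_0$ is a fixed nonzero section of $K_\ell(\Delta)(-1)$. If $|\Delta|=4$, then $K_\ell(\Delta)\cong\OO(2)$, and $W$ contains all sections vanishing at the zero of $\theta_0$. Being base point free, $W$ is complete, and Proposition \ref{complete} applies.

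It remains to rule out the case $m=3$, $|\Delta|\ge5$.

\smallskip
\emph{Step 3: $\kappa(I_\ell)$ is one-dimensional.}
Linear forms separate any two points, so \eqref{linear} implies:
\begin{equation}\label{allornone}
E_1(G;v'),\ E_2(G;v'),\ E_3(G;v')\ \text{ are all zero or all nonzero.}
\end{equation}
In particular, if $G\in I_\ell$ and $\kappa(G)\ne0$, then $\kappa_{p_i}(G)\neq0$ for all three values of $i$.

Suppose that $G,G'\in I_\ell$ had independent images under $\kappa_{p_1}$. Take linear forms $L,L'$ that are nonzero at $p_1$ and vanish at $p_2,p_3$ respectively. Extend $(v_{L,G},v_{L',G'})$ to $v\in\cV^n$ with $D_{p_1}(v)\ne0$. Then $D_{p_2}(v)=D_{p_3}(v)=0$, contradicting \eqref{CB}.

By symmetry, each $\kappa_{p_i}(I_\ell)$ has dimension exactly one. The kernel of $\kappa_{p_1}$ on $I_\ell$ is contained in that of $\kappa$. With Step 1, this shows that
$$I'=I_\ell\cap\ker\kappa$$
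has codimension one in $I_\ell$.

\smallskip
\emph{Step 4: a rank condition on $F$.}
Let $\bar\pi_i$ be the composite of $\pi_{p_i}$ with the projection to $T_{p_i}X/\kappa_{p_i}(I_\ell)$, a space of dimension $n-1\ge1$. Apply \eqref{allornone} to an element $G\in I_\ell\setminus I'$. It shows that a tuple $v'$ maps to a basis under one $\bar\pi_i$ exactly when it does so under all three. Hence the three maps $\bar\pi_i$ have the same kernel.

For $Q\in S_{d-1}$, the value of $[x_0,x_1;Q]$ at $p\in\Delta$ is $L_pQ$, where $L_p=x_0(p)x_1-x_1(p)x_0$. So $\bar\pi_i([x_0,x_1;Q])$ depends only on $Q|_\ell$. We obtain three maps
$$H^0(\OO_\ell(d-1))\to T_{p_i}X/\kappa_{p_i}(I_\ell),$$
which are surjective because $L_{p_i}S_{d-1}+I_\ell=\bS_{p_i}$. They have a common kernel $\mathcal K$, of dimension $d-(n-1)=n+3$.

By \eqref{equiv}, $\kappa_{p_i}$ kills $F$ and every $L_{p_i}\partial_bF$. Writing $f=F|_\ell$, we conclude that $\mathcal K$ contains the five forms
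$$\partial_0f,\quad\partial_1f,\quad f/L_{p_1},\quad f/L_{p_2},\quad f/L_{p_3},$$
as well as the $n$ forms $\partial_2F|_\ell,\dots,\partial_{n+1}F|_\ell$.

The first five forms are linearly independent. Indeed, the forms $f/L_p$ for $p\in\Delta$ are independent. For a nonzero combination $\partial$ of $\partial_0$ and $\partial_1$ we have
$$\partial f=\sum_{p\in\Delta}\mu_p\,(\partial L_p)\,f/L_p ,$$
and at least $|\Delta|-1\ge4$ of these coefficients are nonzero.

Let $B$ be the quotient of $H^0(\OO_\ell(d-1))$ by the five forms, so that $\dim B=2n-3$. We have shown:
\begin{equation}\label{rank}
\partial_2F|_\ell,\dots,\partial_{n+1}F|_\ell\ \text{ span a subspace of $B$ of dimension at most $n-2$.}
\end{equation}

\smallskip
\emph{Step 5: the contradiction.}
Condition \eqref{rank} does not involve $\lambda$, and it holds on a dense open subset $Z^\circ\subseteq Z$. Consider the map on $Z^\circ$ that records the pair $(\ell,F|_\ell)$. Let $\Phi$ be the irreducible component through $\zeta$ of its fibre. The marked points are roots of $f$, so they are constant on $\Phi$, and hence so is $B$.

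As $F$ ranges over the affine space $F+I_\ell$, its $n$ normal derivatives along $\ell$ are arbitrary. So \eqref{rank} is the condition that an $n\times(2n-3)$ matrix have rank at most $n-2$. This has codimension $2(n-1)\ge2$. Thus the image of $\Phi$ in $F+I_\ell$ has codimension at least two.

On the other hand, $\zeta$ is general, so by generic smoothness $T_\zeta\Phi$ is the kernel of the differential of our map. For $G\in I'$, the vector $\lambda(G)$ moves neither $\ell$ nor $F|_\ell$. Hence $T_\zeta\Phi\supseteq\lambda(I')$. By Step 3, the image of $\Phi$ in $F+I_\ell$ has codimension at most one. This contradiction completes the proof of Theorem \ref{short}.\qed

\section{Usage of the hypotheses}\label{usage}

Some generality assumption on $X$ is necessary. On a Fermat hypersurface, every point $p$ on the line $\langle e_0,e_1\rangle$ lies on the line $\langle p,e_2\rangle$, which meets the hypersurface only at $p$. These $d$ points therefore have the same class in $\CH_0(X)_\QQ$, however large $d$ is.

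The assumption $n\ge2$ is not needed for Theorem \ref{cls}. In Theorem \ref{lines} it first enters through Lemmas \ref{rich} and \ref{share}, each of which uses two entries of $v$. For plane curves, conics interfere: a conic with contact of order six meets the curve in at most $2(d-2)-1$ points.

The assumption $k=1$ is not used in Section \ref{finding}, so short relations are collinear on complete intersections too. It is used afterwards, to restrict $\Omega(g;v)$ to the line. When $k\geq 2$ this requires the line to lie on all but one of the defining hypersurfaces. We proved that for pairs of points in Section \ref{pairproof}, and we make no claim about the length of the shortest relation in higher codimension.

\end{document}
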